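\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{para}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gaz}{\mathbb{G}_{a,Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Child}{Child}
\DeclareMathOperator{\Leaves}{Leaves}

\begin{document}

\title[The embedding theorem for generalized Danielewski surfaces]{A short proof of the embedding theorem for generalized Danielewski surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz proved that the generalized Danielewski surfaces are exactly the affine schemes cut out by the simplified $2\times2$ minors of the matrices attached to fine-labelled rooted trees. We give a short, elementary and self-contained proof, valid in any characteristic. We also recover the correspondence with weighted rooted trees and, in characteristic zero, the extension of fiberwise additive group actions to the ambient space.
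\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field, $A=k[h]$, $K=k(h)$, and $z_0=(h)\in Z=\Spec(A)$. Following Dubouloz \cite{DubGDS,DubEmb}, a \emph{generalized Danielewski surface}, or $GDS$, is an integral normal affine surface $V$ with a faithfully flat morphism $q:V\to Z$ whose generic fiber is $\mathbb{A}^1_K$, whose fiber over $z_0$ is reduced, and whose other closed fibers are integral. The basic examples are the surfaces $h^nz=P(y)$, with $P$ nonconstant and squarefree. In \cite{DubEmb}, where $k=\mathbb{C}$, explicit equations are found for all $GDS$'s; see also the published version \cite{DubCMH}. Our purpose is to simplify the proof of this result.

Section 1 recalls Dubouloz's scheme $V_\g=\Spec(A[\Gamma]/I_\g)$, attached to a fine-labelled rooted tree $\g=(\Gamma,lb)$. The two halves of his embedding theorem are proved in sections 2 and 3 (theorems \ref{Direct} and \ref{Converse}).

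\begin{thm}\label{Main}
Each $V_\g$ is a $GDS$ over $Z$. Up to $Z$-isomorphism, there are no other $GDS$'s.
\end{thm}

\noindent In \cite{DubEmb}, the flatness of $V_\g$ is obtained by eliminating variables on an open covering, and the fiber over $z_0$ by a second elimination. The converse starts from the classification of $GDS$'s as bundles over a line with a multiple origin \cite{Fie94,DubGDS}. The embedding is then built from Taylor expansions in the charts, and its image is identified by Zariski's Main Theorem.

None of these steps is needed here. We observe that the equations contributed by a node $e$ can be written as $a(X_e-\xi)$, for a single fraction $\xi$, where $a$ runs through generators of the \emph{prime} ideal of a fiber component of the preceding surface. A look at leading coefficients shows that these generate all the relations satisfied by $\xi$, and their reduction modulo $h$ displays the new fiber. For the converse, the tree is grown inside the coordinate ring of the given surface, and its labels are the roots of successive minimal polynomials modulo $h$. The proof consists of lemma \ref{Idem}, paragraphs \ref{Setup}--\ref{Fiber} and subsection \ref{Growing}.

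Several of the ingredients are known, although we prove everything we use. The leading coefficient argument is the classical one for a simple birational extension of a normal domain \cite[(11.13)]{Nag62}. Lemma \ref{Coord} is a very special case of a theorem of Kambayashi and Miyanishi \cite{KaMi78}. The chain of rings in subsection \ref{Growing} is a chain of affine modifications \cite{KaZa99}. It is the analogue of the standard sequence of N\'eron blow-ups of Waterhouse and Weisfeiler \cite[Theorem 1.4]{WW80}, and we borrow the usual argument for its termination (see \cite[Theorem 2.11]{DHS}). The closest work is that of Barkatou and El Kahoui \cite{BE12} and of Langlois \cite{Lan18}, who obtain equations from this chain when the surface carries a \emph{free} additive group action. That hypothesis fails for a general $GDS$, and our argument uses no action. Flenner, Kaliman and Zaidenberg \cite{FKZ} treat all $\mathbb{A}^1$-fibered affine surfaces with reduced fibers by affine modifications. The recursive systems of equations which they derive exhibit the surface, in general, as one of several irreducible components, whereas theorem \ref{Main} determines its ideal.

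Two complements from \cite{DubEmb} follow quickly. In subsection \ref{Weights} we identify $V_\g$ with the surface glued from a weighted rooted tree having the same underlying tree. Section 4 contains the following (theorem \ref{Actions}).

\begin{thm}
In characteristic zero, all $\gaz$-actions on $V_\g$ extend to $\Spec(A[\Gamma])$.
\end{thm}

\noindent We do not revisit the applications made in \cite{DubEmb} to the Makar-Limanov invariant and to log $\mathbb{Q}$-homology planes.

\section{The affine scheme of a labelled rooted tree}

We recall here the construction of \cite[\S1]{DubEmb}.

\subsection{Conventions on rooted trees}

A finite rooted tree $\Gamma$ is ordered so that its root $e_0$ is the least node. Its maximal nodes form the set $\Leaves(\Gamma)$; the others are the \emph{parents} and form the set $\mathbf{P}(\Gamma)$. We write $\Par(c)$ for the parent of a node $c\neq e_0$, and $\Child(e)$ for the set of children of $e$. Distinct children of one node are \emph{siblings}. The \emph{level} $n_e$ of $e$ is its distance from $e_0$, and the largest level is the \emph{height} of $\Gamma$.

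\begin{defn}
A \emph{fine-labelled rooted tree} is a pair $\g=(\Gamma,lb)$, where $lb:\Gamma\setminus\{e_0\}\to k$ takes different values on siblings. Its \emph{truncation} $\g_{\le n}$ consists of the nodes of level at most $n$.
\end{defn}

\subsection{Equations attached to a fine-labelled rooted tree}

\begin{para}
Let $A[\Gamma]$ be the polynomial ring over $A$ in the variables $X_0$ and $X_e$, $e\in\mathbf{P}(\Gamma)$. Put $Y_{e_0}=X_0$ and $R_{e_0}=1$. For a parent $e$ and a child $c$ of $e$, define recursively
\[
Y_c=X_e,\qquad L_c=Y_e-lb(c),\qquad S_e=\prod_{c'\in\Child(e)}L_{c'},\qquad Q_e=R_eS_e,\qquad R_c=Q_e/L_c .
\]
Thus $R_e$ is the product of the $L_{c'}$ over all siblings $c'$ of the nodes $c$ with $e_0<c\le e$. In particular $R_c$ divides $R_e$ when $c\le e$. The only variables that can occur in $Q_e$ are $X_0$ and the $X_{e'}$ with $e'<e$.
\end{para}

\begin{defn}
The ideal $I_\g\subset A[\Gamma]$ is generated by the polynomials
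\begin{equation}\label{Eq}
hX_e-Q_e\qquad\text{and}\qquad L_cX_e-Y_c\,(Q_e/R_c),\quad e_0<c\le e,
\end{equation}
for all $e\in\mathbf{P}(\Gamma)$. We set $B_\g=A[\Gamma]/I_\g$ and $V_\g=\Spec(B_\g)$.
\end{defn}

\noindent The polynomials \eqref{Eq} are the simplified minors $\Delta_{0,e}$ and $\Delta_{\Par(c),e}$ of \cite{DubEmb}, taken from the matrix with columns $\binom{h}{1}$ and $\binom{Q_e}{X_e}$, $e\in\mathbf{P}(\Gamma)$.

\begin{example}
Let the root have three children labelled $-1,0,1$, and let the child $e_1$ labelled $0$ have two children labelled $\pm1$. For $k=\mathbb{C}$ and $(y,z,u)=(X_0,X_{e_0},X_{e_1})$ we find the surface of Bandman and Makar-Limanov discussed in \cite{DubEmb}:
\[
hz=y(y^2-1),\qquad hu=(y^2-1)(z^2-1),\qquad yu=z(z^2-1).
\]
\end{example}

\noindent To each node $e$ we attach the ideal $\p_e=(h,\ L_c : e_0<c\le e)$ of $A[\Gamma]$.

\begin{lem}\label{Idem}
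Modulo $\p_e$, the polynomial $R_e$ is congruent to a constant $r_e\in k^*$. If the nodes $e$ and $f$ are incomparable, then $R_e\in\p_f$.
\end{lem}

\begin{proof}
For siblings $c,c'$ we have $L_{c'}\equiv lb(c)-lb(c')\in k^*$ modulo $L_c$, which gives the first claim. If $e$ and $f$ are incomparable, there are siblings $c\le e$ and $c'\le f$. Then $L_{c'}$ lies in $\p_f$ and divides $R_e$.
\end{proof}

\section{From fine-labelled rooted trees to $GDS$'s}

Let $\pi:A[\Gamma]\to A_h[y]$ be the $A$-algebra homomorphism defined recursively by $\pi(X_0)=y$ and $\pi(X_e)=h^{-1}\pi(Q_e)$. We prove the first half of theorem \ref{Main} in the following form.

\begin{thm}\label{Direct}
Let $\g=(\Gamma,lb)$ be a fine-labelled rooted tree.

1) The kernel of $\pi$ is $I_\g$. Hence we may regard $B_\g$ as a ring between $A[y]$ and $A_h[y]$.

2) For each leaf $f$, the ring $B_\g/\p_fB_\g$ is the polynomial ring $k[Y_f]$, and the natural map
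\[
B_\g/hB_\g\longrightarrow\prod_{f\in\Leaves(\Gamma)}B_\g/\p_fB_\g
\]
is an isomorphism.

3) The scheme $V_\g$ is a nonsingular $GDS$ over $Z$.
\end{thm}

\noindent Assertion 3) follows from the other two. Indeed, by 1), $V_\g$ is integral, flat over $Z$, and a trivial line bundle over $Z\setminus\{z_0\}$. By 2), the remaining fiber is a nonempty disjoint union of reduced affine lines. So $V_\g\to Z$ is smooth and surjective, with the required fibers.

\begin{para}\label{Setup}
We prove 1) and 2) together, by induction on the number of parents. If there are none, then $B_\g=A[X_0]$ and $\p_{e_0}=(h)$, and both are clear. Otherwise choose a parent $e$ of maximal level and delete its children. This gives a tree $\g'$ of which $e$ is a leaf, and 1) and 2) hold for $B'=B_{\g'}\subset A_h[y]$. Writing $X=X_e$, we have $B_\g=B'[X]/J$, where $J$ is generated by the polynomials \eqref{Eq} belonging to the node $e$.

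Put $\xi=Q_e/h\in A_h[y]$. For $e_0<c\le e$ we have $hY_c=Q_{\Par(c)}=L_cR_c$ in $B'$, whence $Y_c\,(Q_e/R_c)=L_c\xi$. So the generators of $J$ are $h(X-\xi)$ and the $L_c(X-\xi)$. In other words, $\xi\,\p_eB'\subset B'$ and
\begin{equation}\label{Key}
J=\bigl(\,aX-a\xi\ :\ a\in\p_eB'\,\bigr).
\end{equation}
\end{para}

\begin{para}\label{Kernel}
\emph{Proof of 1).} By \eqref{Key}, the elements of $J$ vanish at $\xi$. We must show that, conversely, a nonzero $F\in B'[X]$ with $F(\xi)=0$ lies in $J$. Let $aX^n$ be its leading term; necessarily $n\ge1$. From $h^nF(\xi)=0$ we get $aQ_e^n\in hB'\subset\p_eB'$. But $B'/\p_eB'=k[Y_e]$ is a domain, in which $Q_e=r_eS_e\neq0$. Hence $a\in\p_eB'$. Subtracting $X^{n-1}(aX-a\xi)\in J$ from $F$ lowers the degree, and so $F\in J$ by induction on $n$.
\end{para}

\begin{para}\label{Fiber}
\emph{Proof of 2).} Tensoring the decomposition of $B'/hB'$ with $B_\g$ over $B'$ gives $B_\g/hB_\g=\prod_fB_\g/\p_fB_\g$, where $f$ runs through the leaves of $\g'$. We compute the factors.

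If $f\ne e$, lemma \ref{Idem} shows that $a=R_f/r_f$ lies in $\p_e$ and is congruent to $1$ modulo $\p_f$. For $b\in\p_eB'$ we have $a(bX-b\xi)=b(aX-a\xi)$. So, modulo $\p_f$, the ideal $J$ is generated by $X-a\xi$, and $B_\g/\p_fB_\g=B'/\p_fB'=k[Y_f]$.

Modulo $\p_e$, the first polynomial in \eqref{Eq} becomes $-r_eS_e$, and the others become its multiples $-Y_c(R_e/R_c)S_e$. Since $S_e$ has simple roots,
\[
B_\g/\p_eB_\g=k[Y_e,X]/(S_e)=\prod_{c\in\Child(e)}k[Y_e,X]/(L_c).
\]
As $\p_c=\p_e+(L_c)$ and $Y_c=X$, the factor indexed by $c$ is $B_\g/\p_cB_\g=k[Y_c]$. This proves theorem \ref{Direct}. \qed
\end{para}

\section{Embedding an arbitrary $GDS$ in an affine space}

Throughout this section, $B_\g$ is viewed as a subring of $A_h[y]$. The second half of theorem \ref{Main} holds with any admissible choice of the first coordinate.

\begin{thm}\label{Converse}
Let $V=\Spec(B)$ be a $GDS$ over $Z$. There exists $y\in B$ such that $B_h=A_h[y]$. For each such $y$ there is a fine-labelled rooted tree $\g$ with $B=B_\g$ inside $A_h[y]$.
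\end{thm}

\noindent The proof occupies the first subsection. The second one, which is not needed for theorem \ref{Main}, relates $\g$ to the weighted trees of \cite{DubGDS}.

\subsection{From $GDS$'s to fine-labelled rooted trees}\label{Growing}

Fix generators $b_1,\dots,b_s$ of the $A$-algebra $B$.

\begin{lem}\label{Coord}
There exists $y\in B$ such that $B_h=A_h[y]$.
\end{lem}

\begin{proof}
By clearing denominators we find $y\in B$ and $d\in A\setminus\{0\}$ such that $B\otimes_AK=K[y]$ and all $db_i$ lie in $A[y]$. Choose such a pair with $\deg d$ minimal. It suffices to show that $d$ has no factor $t=h-z$ with $z\neq0$. Suppose that it has one. Since $B/tB$ is a domain, the kernel of $k[y]=A[y]/(t)\to B/tB$ is $(0)$ or $(y-\lambda)$, with $\lambda\in k$. Put $y'=y$ in the first case and $y'=(y-\lambda)/t$ in the second. In both cases $y'\in B$ and $A[y]\cap tB\subset tA[y']$. Thus all $(d/t)b_i$ lie in $A[y']$, contrary to minimality.
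\end{proof}

\noindent Fix any $y$ as in the lemma. Call a fine-labelled rooted tree $\g$ \emph{adapted} if $B_\g\subset B$ and $\p_fB\neq B$ for every leaf $f$. The tree with one node is adapted, because $q$ is surjective.

\begin{lem}\label{Graft}
If $\g$ is adapted, there is an adapted tree $\g^+$ such that $B_\g\cap hB\subset hB_{\g^+}$.
\end{lem}

\begin{proof}
By theorem \ref{Direct}, the map $B_\g/hB_\g\to B/hB$ is the product, over the leaves $f$ of $\g$, of the maps
\[
k[Y_f]\longrightarrow B/\p_fB .
\]
Each target is nonzero, and it is reduced, being a direct factor of $B/hB$. So if the map indexed by $f$ is not injective, its kernel is generated by a monic nonconstant polynomial $S_f\in k[Y_f]$ with simple roots. To each such leaf $f$, attach one child for each root of $S_f$, labelled by that root. Let $\g^+$ be the resulting tree; the notation $S_f$ then agrees with that of section 1.

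By lemma \ref{Idem}, the class of $Q_f=R_fS_f$ in $B_\g/hB_\g$ has component $r_fS_f$ at $f$, and $0$ at the other leaves. Hence $h$ and these $Q_f$ generate the ideal $B_\g\cap hB$ of $B_\g$. As $B_{\g^+}$ is generated over $B_\g$ by the elements $Q_f/h$, we get both $B_{\g^+}\subset B$ and $B_\g\cap hB\subset hB_{\g^+}$.

Finally, let $c$ be a new leaf, with parent $f$. Then $L_c$ is not a unit of $B/\p_fB$, since otherwise the proper divisor $S_f/L_c$ of $S_f$ would vanish in that ring. So $\p_cB\neq B$, and $\g^+$ is adapted.
\end{proof}

\begin{para}
\emph{Proof of theorem \ref{Converse}.} Let $\g_0$ be the tree with one node, and put $\g_{n+1}=\g_n^+$. Choose $N$ so that all $h^Nb_i$ lie in $A[y]=B_{\g_0}$. By lemma \ref{Graft} and induction, $h^{N-n}b_i\in B_{\g_n}$ for $0\le n\le N$. Therefore $B=B_{\g_N}$. \qed
\end{para}

\begin{example}
Take $k=\mathbb{C}$ and the surface $h^2z=y^2-2hy-1$ considered in \cite{DubEmb}. The minimal polynomial of $y$ modulo $h$ is $y^2-1$, so the root receives children $e_1,e_2$ labelled $1,-1$. The function $X_{e_0}=hz+2y$ equals $2$ and $-2$ on the corresponding components of the fiber. Thus $e_1$ and $e_2$ receive one child each, labelled $2$ and $-2$. Now $X_{e_1}=(y+1)z+2X_{e_0}$ and $X_{e_2}=(y-1)z+2X_{e_0}$. Their difference is $2z$, so $B=B_{\g_2}$.
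\end{example}

\begin{rem}
We used that $k$ is algebraically closed only in lemma \ref{Coord} and to split the polynomials $S_f$. Over an arbitrary field, the proof applies to any integral affine surface over $Z$ which is a trivial line bundle outside $z_0$, and whose fiber over $z_0$ is a nonempty disjoint union of copies of $\mathbb{A}^1_k$. Indeed, a function on this fiber which is algebraic over $k$ takes a value in $k$ on each component, so its minimal polynomial splits.
\end{rem}

\subsection{Comparison with weighted rooted trees}\label{Weights}

\begin{para}
A \emph{weighted rooted tree} $\gamma=(\Gamma,w)$ carries a weight $w(c)\in k$ on the edge from $\Par(c)$ to $c$, with different weights for siblings. Define $T_e\in A_h[y]$ by
\[
T_{e_0}=y,\qquad T_c=h^{-1}\bigl(T_e-w(c)\bigr)\quad\text{for }c\in\Child(e).
\]
If $e_0<e_1<\dots<e_n=f$ is a maximal chain, this gives $y=h^nT_f+\sum_{j<n}w(e_{j+1})h^j$. The surface $W_\gamma$ of \cite{DubGDS,DubEmb} is obtained by gluing the planes $\Spec(A[T_f])$, $f\in\Leaves(\Gamma)$, along their common open subset $\Spec(A_h[y])$. Its canonical function is $y$.
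\end{para}

\begin{prop}\label{Charts}
For each rooted tree $\Gamma$ there is a bijection $lb\mapsto w$ from fine labellings to weight functions such that $V_{(\Gamma,lb)}$ and $W_{(\Gamma,w)}$ are isomorphic over $\Spec(A[y])$. Moreover, for $\g=(\Gamma,lb)$ and every leaf $f$,
\begin{equation}\label{Chart}
B_\g[R_f^{-1}]\cap A_h[y]=A[T_f].
\end{equation}
\end{prop}

\begin{proof}
For a node $e$ of level $n$, put $O_e=B_{\g_{\le n}}[R_e^{-1}]\subset K(y)$. By theorem \ref{Direct} and lemma \ref{Idem}, $O_e/hO_e=k[Y_e]$. For a child $c$ of $e$ we have $O_e\subset O_c$ and $Y_e-lb(c)=hY_c/R_c$, whence $O_e\subset k+hO_c$.

We choose the weights recursively so that
\[
T_e=\alpha_eY_e+\beta_e+hu_e,\qquad\text{with }\alpha_e\in k^*,\ \beta_e\in k,\ u_e\in O_e .
\]
This holds at the root. If it holds at $e$, put $w(c)=\alpha_e\,lb(c)+\beta_e$ for each child $c$. Then $T_c=\alpha_eY_c/R_c+u_e$ has the required form, with $\alpha_c=\alpha_e/r_c$. The constants $\alpha_e\ne0$ and $\beta_e$ depend only on the labels of level at most $n_e$. So the rule can be inverted level by level, and $lb\mapsto w$ is a bijection.

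Let $f$ be a leaf and $O=B_\g[R_f^{-1}]\supset O_f$. Then $O/hO=k[Y_f]=k[T_f]$, so that $A[T_f]\cap hO=hA[T_f]$. Since $A_h[y]=A_h[T_f]$, equality \eqref{Chart} follows by cancelling powers of $h$.

In particular $B_\g\subset A[T_f]\subset B_\g[R_f^{-1}]$. So the morphism $\Spec(A[T_f])\to V_\g$ is an isomorphism over the open set $V_f=D(h)\cup D(R_f)$. Its image lies in $V_f$, because $(R_f-r_f)/h\in A[T_f]$ by \eqref{Chart}. By theorem \ref{Direct} and lemma \ref{Idem}, the sets $V_f$ cover $V_\g$, and any two of them meet in $D(h)=\Spec(A_h[y])$. This is the gluing which defines $W_{(\Gamma,w)}$.
\end{proof}

\section{Extension of $\gaz$-actions}

We now assume that $k$ has characteristic zero. Then $\gaz$-actions on an affine $Z$-scheme correspond to locally nilpotent $A$-derivations of its coordinate ring.

\begin{thm}\label{Actions}
Let $\g=(\Gamma,lb)$ be a fine-labelled rooted tree of height $m$. The locally nilpotent $A$-derivations of $B_\g$ are the derivations $a\,\partial/\partial y$ with $a\in h^mA$. Each of them is induced by a triangular $A$-derivation of $A[\Gamma]$.
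\end{thm}

\begin{proof}
An $A$-derivation $\partial$ of $B_\g$ extends to the derivation $a\,\partial/\partial y$ of $K(y)$, where $a=\partial(y)\in A_h[y]$. If $a$ has positive degree in $y$, then so does every $\partial^j(y)$. Hence $a\in A_h$ when $\partial$ is locally nilpotent. Let $f$ be a leaf of level $m$. The ring $B_\g[R_f^{-1}]$ is stable under $\partial$ and contains $T_f$, so it contains $\partial(T_f)=h^{-m}a$. By \eqref{Chart}, $h^{-m}a\in A[T_f]\cap A_h=A$.

Conversely, given $a\in h^mA$, define an $A_h$-derivation $\tilde\partial$ of $A_h[\Gamma]$ recursively by
\[
\tilde\partial(X_0)=a,\qquad\tilde\partial(X_e)=h^{-1}\tilde\partial(Q_e),
\]
as in \cite{DubEmb}. By induction on the level, $\tilde\partial(X_e)\in h^{m-n_e-1}A[X_0,\,X_{e'}:e'<e]$. Every parent has level less than $m$, so $\tilde\partial$ restricts to a triangular, hence locally nilpotent, derivation of $A[\Gamma]$. A second induction on the level shows that $\pi\circ\tilde\partial$ and $(a\,\partial/\partial y)\circ\pi$ agree on all the variables, and therefore coincide. Thus $\tilde\partial$ preserves $\ker\pi=I_\g$ and induces $a\,\partial/\partial y$ on $B_\g$, which is consequently locally nilpotent.
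\end{proof}

\begin{thebibliography}{99}

\bibitem{BE12} M. A. Barkatou and M. El Kahoui, \emph{Locally nilpotent derivations with a PID ring of constants}, Proc. Amer. Math. Soc. \textbf{140} (2012), 119--128.

\bibitem{DubGDS} A. Dubouloz, \emph{Danielewski--Fieseler surfaces}, arXiv:math/0401225.

\bibitem{DubEmb} A. Dubouloz, \emph{Embeddings of generalized Danielewski surfaces in affine spaces}, arXiv:math/0403208, March 2004.

\bibitem{DubCMH} A. Dubouloz, \emph{Embeddings of Danielewski surfaces in affine spaces}, Comment. Math. Helv. \textbf{81} (2006), 49--73.

\bibitem{DHS} N. D. Duong, P. H. Hai and J. P. dos Santos, \emph{On the structure of affine flat group schemes over discrete valuation rings}, arXiv:1701.06518.

\bibitem{Fie94} K.-H. Fieseler, \emph{On complex affine surfaces with $\mathbb{C}^+$-action}, Comment. Math. Helv. \textbf{69} (1994), 5--27.

\bibitem{FKZ} H. Flenner, S. Kaliman and M. Zaidenberg, \emph{Cancellation for surfaces revisited. I}, arXiv:1610.01805.

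\bibitem{KaZa99} S. Kaliman and M. Zaidenberg, \emph{Affine modifications and affine hypersurfaces with a very transitive automorphism group}, Transform. Groups \textbf{4} (1999), 53--95.

\bibitem{KaMi78} T. Kambayashi and M. Miyanishi, \emph{On flat fibrations by the affine line}, Illinois J. Math. \textbf{22} (1978), 662--671.

\bibitem{Lan18} K. Langlois, \emph{Models of affine curves and $\mathbb{G}_a$-actions}, arXiv:1802.08147.

\bibitem{Nag62} M. Nagata, \emph{Local rings}, Interscience, New York, 1962.

\bibitem{WW80} W. C. Waterhouse and B. Weisfeiler, \emph{One-dimensional affine group schemes}, J. Algebra \textbf{66} (1980), 550--568.

\end{thebibliography}

\end{document}
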